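# Coherently steered agnostic phase estimation: the known-axis limit for any spin and its logarithmic price

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit can sense the angle $\tau$ of a rotation about an unknown axis as well as if the axis were known, for instance through coherent control of the rotation and its inverse. For a large spin $s$, existing axis-agnostic schemes reach at most $4s(s+1)/3$ in Fisher information per run, about a third of the known-axis value $4s^2$. We close this gap with a protocol in which a coherent ancilla controls the sign of a known, rotationally invariant pulse applied during the rotation. The protocol needs no inverse rotation and no post-selection, and its outcome statistics are exactly independent of the axis. We also prove a matching bound for all protocols, including those that can reverse the rotation or are told the axis afterwards. The optimal agnostic Fisher information obeys $\sqrt{F_*}=2s-\tau^{-1}[\ln(1+s\tau/(1+\tau))+O(1)]$, uniformly in $s$ and $\tau$.

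---

***Introduction*:--** The best probe for estimating a phase is a superposition of the extreme eigenstates of its generator. For a spin $s$ rotated about an axis $\hat n$, this probe gives Fisher information (FI) $4s^2$ about the angle. Preparing it requires knowing $\hat n$, which is a problem when the direction of a field changes between runs.

For a qubit the problem is solved. Entanglement with an ancilla gives $F=1$ when the axis is revealed afterwards [1], and even when it is never revealed [2]. Karthik [3] obtained $F=1$ from a coherently controlled superposition (CCS) of the rotation $U$ and its inverse, and proposed higher-dimensional probes as a next step.

Larger spins have since been studied. Zhang and Yi [4] reach $4s^2$ by post-selection once the axis is revealed, with probability $2/(2s+1)$ for a maximally entangled probe. Anticoherent states give $4s(s+1)/3$ [5], and the butterfly echo of Bringewatt *et al.* [6] achieves the same scaling with scrambled states. For large $s$, these schemes all fall short of $4s^2$ per run by a factor of at least three.

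In this work we remove that factor and find the loss that remains. We keep the coherent ancilla of [3], but let it reverse a *known* pulse in place of the *unknown* rotation. The pulse steers the probe towards the extreme eigenstates of the generator without any estimate of the axis being made.

Control during the evolution is well known to help in Hamiltonian estimation, also with nuisance parameters [7]. Those protocols use an estimate of the Hamiltonian, which is available if the axis stays fixed over many runs. Here the axis is entirely unknown in each run. One may expect that learning it within the run recovers the leading term $4s^2$. Our contribution is a protocol that does so with axis-independent statistics, and the sharp size of the correction. Logarithmic costs of learning a direction also occur in the bandit approach to pure-state tomography [8], where the probes are measured one at a time.

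***Preliminaries*:--** The probe has spin operators $\vec S$, and we write $S_n=\hat n\cdot\vec S$ and $d=2s+1$. The rotation $U=e^{-i\tau S_n}$, with $\tau>0$, takes place during the time $0\le t\le1$. A general protocol adds an arbitrary ancilla, prepares a joint state, and evolves it by

$$i\,\partial_t\psi_t=\big[\tau\,\Gamma(t)\otimes S_n+H_c(t)\big]\psi_t .\tag{1}$$

Here $H_c$ is any joint control, and $\Gamma$ is a Hermitian ancilla operator with $\|\Gamma\|\le1$. Both are bounded and piecewise continuous, and finitely many instantaneous gates are allowed. A measurement is made at $t=1$. None of these choices depends on $\hat n$.

The plain rotation has $\Gamma=\mathbb 1$. The CCS protocol has $\Gamma=Z$ (the Pauli operator) and $H_c=0$. Mixed states, intermediate measurements and feedback are included by purification.

An outcome distribution $P$ has FI $F=\sum(\partial_\tau P)^2/P$, extended by continuity at isolated zeros of $P$. As usual in local estimation, the protocol may be tuned to a nominal angle. It is then held fixed when differentiating, and $F$ is evaluated at that angle. The optimal agnostic FI is

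$$F_*(s,\tau)=\sup_{\text{protocols}}\ \min_{\hat n}F(\tau,\hat n).$$

Let $\overline{\mathcal F}$ be the quantum FI about $\tau$, averaged uniformly over $\hat n$. It bounds $\min_{\hat n}F$ even if the measurement is chosen after the axis is revealed. For each axis the quantum FI is at most $4\|\partial_\tau\psi_1\|^2$ [9]. Also, $\partial_\tau\psi_1=-i\int_0^1\mathcal U(1,t)\,\Gamma S_n\psi_t\,\mathrm dt$, where $\mathcal U$ is the propagator. The triangle inequality therefore gives

$$\sqrt{\overline{\mathcal F}}\le2\int_0^1h(t)\,\mathrm dt,\qquad h(t)^2=\mathbb E_{\hat n}\|S_n\psi_t\|^2 .\tag{2}$$

***CCS and hindsight sensing with a large spin*:--** Suppose that no control acts during the rotation. Then $h$ is constant in time. The initial state does not depend on $\hat n$, so $h^2=s(s+1)/3$ and

$$\overline{\mathcal F}\le\tfrac43\,s(s+1).\tag{3}$$

This covers the spin-$s$ versions of the protocols in [1–3], as well as those in [4–6] when discarded runs are counted. The bound equals $4s^2$ only for $s=1/2$. To go further, the probe must be changed while it rotates.

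***Coherently steered sensing*:--** Add a reference spin $s$, which does not rotate, and an ancilla qubit $A$. Let $k=0,\dots,2s$ be the total spin of the probe and the reference, with projectors $\Pi_k$. The protocol has three steps.

1. Prepare the probe and the reference in the singlet, and the ancilla in $|+\rangle$.
2. While the probe undergoes the plain rotation, apply $H_c(t)=Z_A\otimes\sum_kf_k(t)\Pi_k$, with real $f_k$.
3. Measure $k$, and measure the ancilla along $X$.

Let $|k\rangle$ be the state of total spin $k$ with zero component along $\hat n$. The pair stays in the span of these states, and $|0\rangle$ is the singlet. On this span $S_n$ acts as a tridiagonal matrix $B$ with zero diagonal and [10]

$$B_{k-1,k}=B_{k,k-1}=b_k=\frac k2\sqrt{\frac{d^2-k^2}{4k^2-1}} .\tag{4}$$

The matrix $B$ is the same for every axis. In the branch $Z_A=+1$, the amplitudes $a=(a_0,\dots,a_{2s})$ obey

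$$i\dot a=\big[\tau B+f(t)\big]a,\qquad a(0)=e_0,\tag{5}$$

where $f=\mathrm{diag}(f_k)$ and $e_0=(1,0,\dots,0)$.

Appendix A shows that the outcome probabilities are $(\mathrm{Re}\,a_k)^2$ and $(\mathrm{Im}\,a_k)^2$. They do not involve the axis angles $(\theta,\phi)$. The FI matrix for $(\tau,\theta,\phi)$ is thus $\mathrm{diag}(F,0,0)$, which meets the criterion for agnostic sensing in [3]. Moreover,

$$\sqrt F=2\|\partial_\tau a(1)\|\ \ge\ 2\int_0^1\langle a|B|a\rangle\,\mathrm dt .\tag{6}$$

With $f=0$ one gets $F=4b_1^2=4s(s+1)/3$, which for a qubit is the value $F=1$ of [2,3]. A nonzero pulse can move $a$ towards the top eigenvector of $B$, whose eigenvalue is $s$. Define

$$\ell(s,\tau)=\ln\Big(1+\frac{s\tau}{1+\tau}\Big).$$

*There is an absolute constant $C_0$ such that, for every $s\ge1/2$ and every $\tau>0$, the pulse constructed in Appendix B gives, for all axes,*

$$\sqrt F\ \ge\ 2s-\frac{\ell(s,\tau)+C_0}{\tau}.\tag{7}$$

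This pulse is tuned to the nominal angle. The leading term can be reached without such tuning, as shown in Appendix D.

*Fix $0<\tau_1<\tau_2$ and $\delta>0$. For all sufficiently large $s$, a single sequence of gates $e^{-i\vartheta_jZ_A\otimes\Pi_0}$ gives $F\ge(1-\delta)4s^2$ for all axes and all $\tau\in[\tau_1,\tau_2]$. The number of gates does not depend on $s$.*

***The price of an unknown axis*:--** The logarithm in Eq. (7) cannot be removed, and its coefficient cannot be lowered. Appendix C proves the following.

*Every protocol of the form (1) satisfies*

$$\sqrt{\overline{\mathcal F}}\ \le\ 2s-\frac{\ell(s,\tau)-4}{\tau}\qquad\text{and}\qquad\sqrt{\overline{\mathcal F}}\ \le\ 2\sqrt{\frac{s(s+1)}3}+s^2\tau .\tag{8}$$

*The same holds if the probe consists of $2s$ qubits with collective spin $\vec S$, under arbitrary and not necessarily symmetric control $H_c$.*

Equations (7) and (8) together give our main result:

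$$\boxed{\ \sqrt{F_*(s,\tau)}=2s-\frac1\tau\Big[\ln\Big(1+\frac{s\tau}{1+\tau}\Big)+O(1)\Big]\ }\tag{9}$$

The $O(1)$ term is bounded uniformly in $s$ and $\tau$. At any fixed angle,

$$F_*=4s^2-\frac{4s}{\tau}\ln s+O(s)\qquad(s\to\infty).$$

The second bound in Eq. (8) shows that $4s(s+1)/3$ remains asymptotically optimal when $s\tau\ll1$. The gain by a factor of three occurs for $s\tau\gg1$.

The proof explains the logarithm. The probe can be aligned with $\pm\hat n$ only if the joint state carries information about $\hat n$. That information grows only through the spin components transverse to $\hat n$, and these reduce the sensitivity to $\tau$. To leading order, each $e$-fold increase in the information about the axis costs $1/\tau$ in $\sqrt F$. The best strategy pays for about $\ell$ such increases.

***Steered sensing vs CCS sensing*:--** The table compares the information per run for a large spin at a fixed angle.

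| Scheme | Uses $U^{-1}$ | Axis revealed | FI per run |
|---|---|---|---|
| CCS [3], applied to spin $s$ | yes | no | at most $4s(s+1)/3$ |
| Post-selected hindsight [4], maximally entangled probe | no | yes | $4s^2\cdot2/(2s+1)$ |
| Anticoherent or scrambled probes [5,6] | no | no | at most $4s(s+1)/3$ |
| Steered sensing | no | no | $4s^2-(4s/\tau)\ln s-O(s)$ |
| Any protocol (1) | allowed | allowed | at most $4s^2-(4s/\tau)\ln s+O(s)$ |

Thus coherent access to the inverse rotation and knowledge of the axis in hindsight together improve the optimal $\sqrt F$ by at most $O(1/\tau)$.

The improvement uses more resources than CCS in other respects. It needs an entangled reference spin and noiseless control during the rotation, and we put no limit on the control strength. We have also not optimized $C_0$, so Eq. (7) is informative only when $s\tau$ is large.

***Conclusion*:--** Agnostic phase estimation at the known-axis limit extends from qubits to large spins, up to the logarithmic correction in Eq. (9). Steered sensing attains this optimum with forward evolution alone and a fixed measurement. It remains open whether one pulse can attain the sharp logarithmic term over a whole interval of angles. It would also be useful to know how Eq. (9) changes under noise, and for generators other than spin components.

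## Appendix

### A: Calculation of the Fisher information

Both $S_n$ and the projectors $\Pi_k$ commute with the total spin component along $\hat n$. This component vanishes in the singlet, which gives Eq. (5).

Let $\Sigma=\mathrm{diag}((-1)^k)$. Then $\Sigma B\Sigma=-B$ and $\Sigma f\Sigma=f$. Conjugating Eq. (5) shows that $\Sigma\bar a$ solves the same equation with $f$ replaced by $-f$, and with the same initial value. The joint state is therefore

$$\frac1{\sqrt2}\sum_k\Big(a_k|0\rangle_A+(-1)^k\bar a_k|1\rangle_A\Big)|k\rangle .$$

The outcome $(k,\pm)$ has amplitude $[a_k\pm(-1)^k\bar a_k]/2$. The two probabilities for a given $k$ are thus $(\mathrm{Re}\,a_k)^2$ and $(\mathrm{Im}\,a_k)^2$.

A probability $\alpha^2$ with real $\alpha$ contributes $4(\partial_\tau\alpha)^2$ to the FI, so $F=4\|\partial_\tau a(1)\|^2$. This use of an antiunitary symmetry is an instance of the idea in [11].

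Differentiating Eq. (5) with respect to $\tau$ gives

$$\frac{\mathrm d}{\mathrm dt}\,i\langle a|\partial_\tau a\rangle=\langle a|B|a\rangle .$$

Integrating in time and using $\|\partial_\tau a\|\ge|\langle a|\partial_\tau a\rangle|$ proves Eq. (6). The argument also holds for instantaneous gates $e^{-i\vartheta Z_A\otimes\Pi_k}$.

### B: Construction of the pulse and proof of Eq. (7)

We prescribe the populations $p_k=|a_k|^2$ and solve for the pulse, following the inverse-engineering method for lattices [12]. In this appendix $\tau$ is the nominal angle, and all constants in $O(\cdot)$ are absolute.

**The populations.** For $0<t\le1$ and $1\le k\le d$, set

$$x=\frac1{d\tau t},\qquad\Lambda_k=1+dx\,(1+16xk),\qquad\eta_k=\frac{(2k-1)\Lambda_k}{d-k+(2k-1)\Lambda_k}.$$

The $\eta_k$ increase with $k$, and $\eta_d=1$. Define

$$G_0=1,\qquad G_k=(1-\eta_k)G_{k-1},\qquad p_k=G_k-G_{k+1}=\eta_{k+1}G_k .$$

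Then $(p_0,\dots,p_{d-1})$ is a strictly positive probability vector with tail sums $G_k$. It tends to $(1,0,\dots,0)$ as $t\to0$. For $1\le k\le d-1$,

$$p_{k-1}=y_kG_k,\qquad y_k=\frac{(2k-1)\Lambda_k}{d-k}.\tag{B1}$$

Since $\dot x=-d\tau x^2$, we have $-\dot\Lambda_j=\tau d^2x^2(1+32xj)$. Hence

$$\dot G_k=\tau d^2x^2\,G_k\sum_{j=1}^k\frac{\eta_j}{\Lambda_j}(1+32xj)\ \ge0 .\tag{B2}$$

Put $c_k=2b_k\sqrt{p_{k-1}p_k}$. Equations (4) and (B1) give

$$c_k=2b_kG_k\sqrt{y_k\eta_{k+1}}=kG_k\sqrt{\frac{\Lambda_k\Lambda_{k+1}}{Q_k}},\qquad Q_k=1+\frac{(2k+1)(\Lambda_{k+1}-1)}{d+k}.\tag{B3}$$

**The populations can be realized.** The inequality $dx(1+32xj)\le2\Lambda_j$ turns Eq. (B2) into $\dot G_k\le2\tau dxk\,\eta_kG_k$. On the other hand, $\sqrt{\eta_{k+1}}\ge\eta_k$, and

$$4b_k^2y_k=\frac{k^2(d+k)\Lambda_k}{2k+1}\ge\frac{kd\Lambda_k}{3}\ge\frac{16}3d^2x^2k^2 .$$

Thus $c_k\ge(4/\sqrt3)\,dxk\,\eta_kG_k$, and $0\le\dot G_k/(\tau c_k)\le\sqrt3/2$. We can therefore define smooth angles $\varphi_k\in[0,\pi/3]$ and amplitudes by

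$$\sin\varphi_k=\frac{\dot G_k}{\tau c_k},\qquad a_k=\sqrt{p_k}\,e^{-i(\varphi_1+\dots+\varphi_k)} .$$

The pulse is

$$f_k=\frac{i\dot a_k-\tau(Ba)_k}{a_k}.\tag{B4}$$

It is real because, with $c_0=c_d=0$,

$$2p_k\,\mathrm{Im}f_k=\dot p_k-\tau\big(c_k\sin\varphi_k-c_{k+1}\sin\varphi_{k+1}\big)=\dot p_k-\dot G_k+\dot G_{k+1}=0 .$$

So $a(t)$ solves Eq. (5) for $t>0$ and tends to $e_0$ as $t\to0$.

**The loss as a sum of squares.** By Eq. (6), we need to bound the integral of $r(t)=s-\langle a|B|a\rangle$. Set

$$u_k=\frac{k(d-k)}{2(2k-1)},\qquad v_k=\frac{k(d+k)}{2(2k+1)}.$$

These satisfy $u_kv_k=b_k^2$, $u_{k+1}+v_k=s$ and $v_0=u_d=0$. Consequently,

$$r=\sum_{k=1}^{d-1}\big|\sqrt{u_k}\,a_{k-1}-\sqrt{v_k}\,a_k\big|^2=\sum_{k=1}^{d-1}u_kp_{k-1}\big|1-\rho_ke^{-i\varphi_k}\big|^2,\tag{B5}$$

where

$$\rho_k^2=\frac{v_kp_k}{u_kp_{k-1}}=\frac{\Lambda_{k+1}}{\Lambda_kQ_k}.$$

We claim that

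$$\big|1-\rho_ke^{-i\varphi_k}\big|^2\le2x^2k^2+O(x^2k+x^3k^3).\tag{B6}$$

First note that $Q_k\ge1$ and $1\le\Lambda_{k+1}/\Lambda_k\le\min(2,1+16x)$. Hence

$$Q_k^{-1}\le\rho_k^2\le\min(2,1+16x).$$

Let $z=xk$. If $z>1$, the left side of Eq. (B6) is at most $(1+\sqrt2)^2=O(z^3)$, and the claim holds.

Now let $z\le1$, so that $x\le z\le1$. Then

$$Q_k-1\le(2z+x)(1+32z)=2z+O(x+z^2).$$

It follows that

$$|1-\rho_k|\le\max\{(Q_k-1)/2,\ 8x\}\le z+O(x+z^2).$$

For the angle, use $\eta_j/\Lambda_j\le(2j-1)/d$ in Eq. (B2) to get $\dot G_k\le\tau dz^2(1+32z)G_k$. Equation (B3) gives $c_k\ge dzG_k/\sqrt{Q_k}$. Therefore

$$\sin\varphi_k\le z(1+32z)\sqrt{Q_k}=z+O(z^2).$$

Finally,

$$|1-\rho e^{-i\varphi}|^2=(1-\rho)^2+2\rho(1-\cos\varphi),$$

and $2(1-\cos\varphi)\le\sin^2\varphi\,(1+\sin^2\varphi)$ for $0\le\varphi\le\pi/2$. The two terms are each at most $z^2+O(xz+z^3)$, which proves Eq. (B6).

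**Summing over $k$.** Let $\mu_j=\sum_{k=1}^dk^jp_{k-1}$. Since $u_k\le(d/4)(1+1/k)$, Eqs. (B5) and (B6) give

$$r\le\tfrac12dx^2\mu_2+O\big(dx^2\mu_1+dx^3\mu_3\big).\tag{B7}$$

Put $\kappa=(x+1/d)^{-1}$. Equation (B1) implies $(2k-1)G_k\le\kappa\,p_{k-1}$. Summation by parts then yields

$$\sum_kk^2p_k=\sum_{k\ge1}(2k-1)G_k\le\kappa,$$

$$\sum_kk^4p_k=\sum_{k\ge1}(2k-1)\big[k^2+(k-1)^2\big]G_k\le2\kappa\mu_2 .$$

Suppose that $x\le1$, so that $\kappa\ge2/3$. The first bound gives $\mu_2\le(1+\sqrt\kappa)^2$ and $\mu_1=O(\sqrt\kappa)$. The second gives $\mu_4=O(\kappa^2)$, and hence $\mu_3=O(\kappa^{3/2})$.

Substitute these in Eq. (B7), and use $x\kappa\le1$ and $\dot\kappa=\tau dx^2\kappa^2$. The result is

$$r\le\tfrac12dx^2\big[\kappa+O(\sqrt\kappa)\big]=\frac{\dot\kappa}{2\tau\kappa}\big[1+O(\kappa^{-1/2})\big].\tag{B8}$$

**Integrating over time.** The times with $x>1$ are those with $t<1/(d\tau)$. There $r\le2s$, so they contribute at most $2$ to $2\tau\int r\,\mathrm dt$.

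Over the remaining times, if there are any, $\kappa$ increases from at least $2/3$ to $d\tau/(1+\tau)\le4s\tau/(1+\tau)$. Since $\int_{2/3}^\infty\kappa^{-3/2}\mathrm d\kappa$ is finite, Eq. (B8) gives

$$2\tau\int_0^1r\,\mathrm dt\le\ell(s,\tau)+O(1).\tag{B9}$$

The pulse (B4) may diverge as $t\to0$. To obtain a bounded pulse, switch it on at a time $t_0>0$. At $t_0$, the actual and prescribed states differ by a distance $\epsilon$ that vanishes as $t_0\to0$, since both tend to $e_0$. Unitary evolution preserves this distance afterwards. Thus $\int r\,\mathrm dt$ changes by at most $2s(t_0+\epsilon)$, which is below $1/\tau$ for small enough $t_0$. Equations (6) and (B9) now prove Eq. (7).

### C: Proof of the bounds (8) for all protocols

Regard $\psi_t$ as a smooth vector-valued function of $\hat n$ on the sphere. In this appendix, all inner products and norms include the uniform average over $\hat n$. We use only $\vec S^{\,2}\le s(s+1)$, so the proof also covers $2s$ qubits.

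Write $H=S_n$, so that $h=\|H\psi_t\|$, and set $r=s-h\ge0$. By Eq. (2), the first bound follows from

$$2\tau\int_0^1r\,\mathrm dt\ge\ell(s,\tau)-4 .\tag{C1}$$

Let $\zeta=s\min(1,\tau)$, and note that $\ell\le\ln(1+\zeta)$. If $\zeta<1$, Eq. (C1) is trivial. We assume $\zeta\ge1$, and hence $s\ge1$.

**Growth of the information about the axis.** Let $\vec L=-i\hat n\times\nabla_{\hat n}$. We measure the dependence of the state on the axis by

$$M(t)=\sum_{j=1}^3\|L_j\psi_t\|^2,\qquad M(0)=0 .$$

Controls and gates commute with $\vec L$, so they do not change $M$. Define the Hermitian operators

$$W_j=i[L_j,H]=(\hat n\times\vec S)_j,\qquad V_j=\tfrac i2[L_j,H^2]=\tfrac12(HW_j+W_jH).$$

Equation (1) gives

$$\dot M=2\tau I,\qquad I=\mathrm{Re}\sum_j\langle L_j\psi|-\Gamma W_j\psi\rangle .\tag{C2}$$

**An uncertainty relation.** We integrate by parts on the sphere, as in the proof of the van Trees inequality [13]. The function $H^2-\vec S^{\,2}/3$ is an operator-valued spherical harmonic of degree two. Hence $\sum_j[L_j,[L_j,H^2]]=6H^2-2\vec S^{\,2}$, or equivalently $\sum_j[L_j,V_j]=i(3H^2-\vec S^{\,2})$. Taking the expectation gives

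$$D:=\mathrm{Re}\sum_j\langle L_j\psi|-iV_j\psi\rangle=\tfrac12\big\langle3H^2-\vec S^{\,2}\big\rangle .$$

Let $\xi=s^2-h^2$. Then $0\le\xi\le2sr$, and

$$\frac{D}{s-1/2}\ge s-\frac{3\xi}{2s-1}.\tag{C3}$$

We need three facts about $W_j$ and $V_j$.

1. We have $\sum_jW_j^2=\vec S^{\,2}-H^2$. Hence $\sum_j\|\Gamma W_j\psi\|^2\le\sum_j\|W_j\psi\|^2\le s+\xi$.

2. Let $S_\pm$ be the ladder operators about $\hat n$. Then
$$\sum_j\|W_j\psi\|^2=\tfrac12\sum_\pm\|S_\pm\psi\|^2,\qquad\sum_j\|V_j\psi\|^2=\tfrac12\sum_\pm\|(H\mp\tfrac12)S_\pm\psi\|^2 .$$
On the range of $S_\pm$ we have $|H\mp\frac12|\le s-\frac12$. Hence $\sum_j\|V_j\psi\|^2\le(s-\frac12)^2(s+\xi)$.

3. We have $\sum_j[W_j,V_j]=\frac12[\vec S^{\,2}-H^2,H]=0$, and $\Gamma$ commutes with the probe operators. Hence $\mathrm{Re}\sum_j\langle\Gamma W_j\psi|iV_j\psi\rangle=0$.

So the triples $(-\Gamma W_j\psi)_j$ and $(-iV_j\psi/(s-\frac12))_j$ are orthogonal in the real inner product, and each has squared norm at most $s+\xi$. Bessel's inequality for the triple $(L_j\psi)_j$ gives

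$$M(s+\xi)\ge I^2+\frac{D^2}{(s-1/2)^2}\ge I^2+s^2-\frac{6s\,\xi}{2s-1}.$$

The last step uses Eq. (C3) and the inequality $q^2\ge2sq-s^2$, valid for all real $q$. For $s\ge1$ we have $6s/(2s-1)\le6$. Writing $N=M+6$ and using $\xi\le2sr$, we obtain

$$2sN\,r\ \ge\ I^2+s(s-M).\tag{C4}$$

**Integrating over time.** Let $t_1$ be the first time at which $M=s/2$, or $t_1=1$ if there is no such time. Let $N_*$ be the maximum of $N$ on $[0,t_1]$. On this interval,

$$\beta(N):=\frac{N-6}{s}+\frac{N}{4N_*}\in[0,\tfrac34].$$

The right side of Eq. (C4) can be bounded as

$$I^2+s^2(1-\beta)+\frac{s^2N}{4N_*}\ \ge\ 2s|I|(1-\beta)+\frac{s^2N}{4N_*}.$$

With $\dot N=2\tau I$, this gives

$$2\tau r\ge\big[1-\beta(N)\big]\frac{|\dot N|}{N}+\frac{s\tau}{4N_*}.$$

The function $N(t)$ takes every value in $[6,N_*]$, and $\int_6^{N_*}\beta\,\mathrm dN/N\le\frac12+\frac14$. Therefore

$$2\tau\int_0^1r\,\mathrm dt\ \ge\ \ln\frac{N_*}6-\frac34+\frac{s\tau t_1}{4N_*}.$$

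If $M$ reaches $s/2$, then $N_*>s/2$, and the right side is at least $\ln s-3.24$.

Otherwise $t_1=1$. The inequality $\ln N_*+c/N_*\ge1+\ln c$, with $c=s\tau/4$, shows that the right side is then at least $\ln(s\tau)-3$.

In both cases it is at least $\ln\zeta-3.24$. Since $\ell\le\ln\zeta+\ln2$, this proves Eq. (C1).

**The second bound.** Let $\psi_t^0$ be the state obtained with the same controls and $\tau=0$. It does not depend on $\hat n$, and $\|\psi_t-\psi_t^0\|\le s\tau t$. Hence $h(t)\le\sqrt{s(s+1)/3}+s^2\tau t$. Inserting this in Eq. (2) completes the proof of Eq. (8).

### D: One gate sequence for a range of angles

We use a rank-one pulse of the kind familiar from adiabatic search [14]. Fix $0<\epsilon<1$ and rescale time as $\sigma=st$. Take $f=s\gamma(\sigma)\Pi_0$ for $\sigma\le\sigma_0$, and $f=0$ afterwards. The strength $\gamma$ decreases linearly from $\gamma_0=\tau_2/\epsilon^2$ to $\gamma_1=\epsilon\tau_1$.

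In rescaled time the Hamiltonian is $\tau B/s+\gamma\Pi_0$. The matrix $B/s$ has eigenvalues $m/s$ for $m=-s,\dots,s$, and each eigenvector has weight $1/d$ in the singlet. The top eigenvalue of the Hamiltonian is therefore $\tau E$, where $E>1$ solves

$$\frac\tau\gamma=\frac1d\sum_{m=-s}^s\frac1{E-m/s}\ \ge\ \frac sd\int_{-1}^1\frac{\mathrm dz}{E-z}\ \ge\ \frac14\ln\frac{E+1}{E-1}.$$

All other eigenvalues are at most $\tau$, by interlacing. For every $s$ and every $\tau\in[\tau_1,\tau_2]$, the gap is thus at least

$$g=2\tau_1e^{-4\tau_2/\gamma_1}.$$

The top eigenvalue is at least $\max(\tau,\gamma)$. Its eigenvector therefore satisfies

$$\langle\Pi_0\rangle\ge1-\tau/\gamma,\qquad\langle B/s\rangle\ge1-\gamma/\tau .$$

At the start of the pulse this eigenvector is within $O(\epsilon)$ of the singlet, up to a phase. At the end it has $\langle B/s\rangle\ge1-\epsilon$.

We now apply the adiabatic theorem [15]. For a linear path of Hamiltonians with total change of norm at most $\gamma_0$, traversed in time $\sigma_0$, a simple eigenvector with gap at least $g$ is followed with error

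$$O\big[(\gamma_0/g^2+\gamma_0^2/g^3)/\sigma_0\big],$$

whatever the dimension. Choose $\sigma_0$, independently of $s$, so that this error is at most $\epsilon$.

Both $B/s$ and $\Pi_0$ have norm one. A Trotter decomposition therefore replaces the pulse by gates $e^{-i\vartheta_jZ_A\otimes\Pi_0}$ separated by plain rotation, with a further error of at most $\epsilon$. The number of gates depends only on $\epsilon$, $\tau_1$ and $\tau_2$.

After the last gate, $\langle B\rangle\ge s[1-O(\epsilon)]$, and this value is conserved until $t=1$. Equation (6) gives

$$\sqrt F\ge2s\,[1-O(\epsilon)]-4\sigma_0 .$$

Taking $\epsilon$ to be a small multiple of $\delta$ and $s\ge\sigma_0/\epsilon$ yields $F\ge(1-\delta)4s^2$ for all $\tau\in[\tau_1,\tau_2]$ and all axes.
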